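\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CT}{\operatorname{CT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}

\title[Combinatorial proof of the Morris identity]{Combinatorial proof of the Morris identity and of its analogues in types C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Morris constant term identity, in Zeilberger's form, bijectively for all values of its parameters. The main step is a bijection between two sets of integer flows, which settles a problem of Morales and Shi. Until now only the specialisation needed for the Chan--Robbins--Yuen polytope had been settled. A second bijection extends the proof to the Chan--Robbins--Yuen polytopes of types C and D, and a variant of the first covers the Tesler polytope. All maps are free of signs and run in polynomial time. We obtain them by Haupt's method of turning an analytic proof into weight-preserving maps. As a by-product we prove a conjecture of Chan, Robbins and Yuen on volumes of facets.
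\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Morris identity.}
Morales and Shi \cite{MS} asked for a combinatorial proof of the theorem below. Throughout, $n,a\ge1$ and $c\ge0$ are integers, $[m]=\{1,\ldots,m\}$, and
$$\gamma:=c/2,\qquad T:=n(a-1)+c\binom n2 .$$
We write $\CT$ for the constant term of the expansion in $|x_1|\ll\cdots\ll|x_n|\ll1$. For $\beta>0$ let
$$m_n(a,\beta):=\prod_{j=0}^{n-1}\frac{\Gamma(a-1+\beta+(n-1+j)\gamma)\,\Gamma(1+\gamma)}{\Gamma(a+j\gamma)\,\Gamma(\beta+j\gamma)\,\Gamma(1+(j+1)\gamma)}.$$

\begin{thm}[Morris identity \cite{Morris,Z1}]\label{morris}
For every integer $b\ge1$ we have
$$M_n(a,b,c):=\CT\prod_i x_i^{1-a}(1-x_i)^{-b}\prod_{i<j}(x_j-x_i)^{-c}=m_n(a,b).$$
\end{thm}

The left side counts integer flows and is the normalised volume of a flow polytope \cite{CKM1}. In particular $M_n(1,1,1)=C_1\cdots C_{n-1}$, a product of Catalan numbers, is the volume of the Chan--Robbins--Yuen polytope $CRY_{n+1}$ \cite{CRY,Z1}. We recall an analytic proof, due to Aomoto \cite{Aomoto} for Selberg's integral and adapted to constant terms in \cite{Z1,BV,MS}.

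\begin{proof}[Sketch of the analytic proof]
Let $\Phi$ be the product under $\CT$ and let $t_i=x_i/(1-x_i)$. Let $\Psi_k$ be the sum of $\CT(\Phi\prod_{j\in S}t_j)$ over all $k$-subsets $S$ of $[n]$. A series of the form $x_i\partial_i(\cdot)$ has no constant term. Apply this to $\Phi\prod_{j\in S}t_j$ and sum over $|S|=k-1$ and $i\notin S$. With $l=n-k+1$ the result is
\begin{equation}\label{rec}
\left(l(a-1)+c\binom l2\right)\Psi_{k-1}=\left(kb+c\binom k2\right)\Psi_k .
\end{equation}
We have $\Psi_0=M_n(a,b,c)$ and $\Psi_n=M_n(a-1,b+1,c)$, and also $M_n(1,b,c)=M_{n-1}(1+c,b,c)$. Induction finishes the proof.
\end{proof}

Morales and Shi gave combinatorial proofs of all the relations they needed except \eqref{rec}, which they posed as an open problem. (Their relation $(\star)$ is \eqref{rec} with the graphs on one side reversed.) In October 2026 Shyntas \cite{Sh} proved, by double counting and by a bijection, the specialisation that suffices for $CRY_{n+1}$. This is the closest earlier work, and we claim no novelty for that case of \eqref{rec}.

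We treat all $a,b,c$, and also two related identities for which we know of no earlier combinatorial proof.

\begin{thm}[\cite{Z2,CKM2} and \cite{MMR}]\label{relatives}
For every integer $b\ge0$ we have
\begin{align*}
Z_n(a,b,c)&:=\CT\prod_i \frac{x_i^{1-a}}{(1-x_i)^{a}(1-2x_i)^{b}}\prod_{i<j}\frac1{(x_j-x_i)^{c}(1-x_i-x_j)^{c}}\\
&\phantom{:}=4^T m_n\big(a,\tfrac{b+1}2\big),\\
L_n(a,c)&:=\CT\,(x_1+\cdots+x_n)^T\prod_i x_i^{1-a}\prod_{i<j}(x_j-x_i)^{-c}\\
&\phantom{:}=T!\prod_{j=0}^{n-1}\frac{\Gamma(1+\gamma)}{\Gamma(a+j\gamma)\Gamma(1+(j+1)\gamma)}.
\end{align*}
\end{thm}

By \cite{MM,CKM2}, the polytopes $CRYD_{n+2}$ and $CRYC_{n+2}$ of M\'esz\'aros and Morales have normalised volumes
$$Z_n(2,0,1)=2^{n^2}C_1\cdots C_n\quad\text{and}\quad Z_n(2,1,1)=2^{n(n+1)}C_1\cdots C_n .$$
By \cite{MMR}, the Tesler polytope with all hook sums $1$ has normalised volume $L_n(1,1)$.

\begin{dfn}\label{defM}
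Let $E$ consist of $c$ parallel edges $i\to j$ for each $i<j$ in $[n]$, listed in a fixed order. Write $\In(i)$ and $\Out(i)$ for the edges entering and leaving $i$. An element of $\cM_n(a,b,c)$ consists of integers $f(e)\ge0$ for $e\in E$ and $o_{i,r}\ge0$ for $i\in[n]$, $r\in[b]$, such that for all $i$
$$\sum_{e\in\Out(i)}f(e)+\sum_r o_{i,r}=a-1+\sum_{e\in\In(i)}(f(e)+1).$$
\end{dfn}

Since $(x_j-x_i)^{-1}=\sum_{f\ge0}x_i^fx_j^{-f-1}$, this set has $M_n(a,b,c)$ elements. Expanding the other two constant terms gives sets $\cZ_n(a,b,c)$ and $\cL_n(a,c)$, described in Definitions \ref{defZ} and \ref{defL}.

\begin{thm}[Bijective form]\label{main}
Let $X$ be one of the sets $\cM_n(a,b,c)$, $\cZ_n(a,b,c)$, $\cL_n(a,c)$. There are explicit positive integers $P,Q$ and an explicit bijection
$$[P]\times X\leftrightarrow[Q],$$
where $Q/P$ is the corresponding product in Theorem \ref{morris} or \ref{relatives}. The bijection and its inverse can be computed in time polynomial in $n+a+b+c$.
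\end{thm}

The proof does not use Theorems \ref{morris} and \ref{relatives}. Applied to a random element of $[Q]$, the bijection also yields an exactly uniform element of $X$.

Our method comes from Haupt's combinatorial proof of Selberg's integral formula \cite{Haupt}. He reads each polynomial identity in an analytic proof as a weight-preserving correspondence of sets, applies it to one part of a larger object while the rest is held fixed, and chains the results. We do this for constant terms, starting from Aomoto's proof where he starts from Anderson's. His chain needs signed sets. In ours all terms are positive, and each step is a walk through at most $n$ vertices.

\subsection{Structure of the paper.}
Section \ref{secCrux} proves Theorem \ref{crux}, a bijective and slightly more general form of \eqref{rec}. Section \ref{secMain} deduces Theorem \ref{main}, using a second bijection for types C and D. It also shows that the factor $[P]$ disappears when we pass from $\cM_n(a,b,c)$ to the flow polytope. Section \ref{secConc} says what remains open, and Appendix \ref{app} treats the conjecture on facets.

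\section{Bijective proof of Theorem \ref{crux}}\label{secCrux}

\subsection{Motivation.}
A \emph{path} is a finite sequence of steps $\U=+1$ and $\D=-1$, starting at height $0$. A \emph{bridge} is a path that ends at height $0$. We use words over an alphabet $\Omega$, and an integer $s$, in one of two settings:
\begin{itemize}
\item $\Omega$ has one letter and $s=0$. A word is then just its length.
\item $\Omega=\{\U,\D\}^2$ and $s\ge0$. A word of length $m$ is then a path with $2m$ steps. The length of a bridge is its number of steps $\U$.
\end{itemize}
The second setting is needed only for types C and D. Words and bridges may be empty.

\begin{dfn}\label{defF}
Let $b\ge0$ with $2b+s\ge1$. A \emph{flow} consists of integers $f(e)\ge0$ for $e\in E$ and, at each vertex $i$, a list of $b$ words and $s$ bridges, called \emph{outlets}, and one more word $\tau_i$, called the \emph{token}. If $o_i$ is the total length of the outlets at $i$, we require
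\begin{equation}\label{balance}
\sum_{e\in\Out(i)}f(e)+o_i+|\tau_i|=a-1+\sum_{e\in\In(i)}(f(e)+1).
\end{equation}
A vertex is \emph{vacant} if its token is empty, and \emph{occupied} otherwise. Let $\cF^k=\cF^k_n(a,b,s)$ be the set of flows with exactly $k$ occupied vertices.
\end{dfn}

Summing \eqref{balance} over all vertices shows that a flow contains $T$ letters in total. Summing it over $1,\ldots,i$ shows that $f(e)\le T$ for $e\in\Out(i)$. Over one letter we have $\cF^0=\cM_n(a,b,c)$ and $|\cF^k|=\Psi_k$, because $t_i$ counts the nonempty tokens at $i$.

\begin{thm}\label{crux}
Let $1\le k\le n$ and $l=n-k+1$. We have a bijection
$$[\,l(2a-2+(l-1)c)\,]\times\cF^{k-1}\leftrightarrow[\,k(2b+s+(k-1)c)\,]\times\cF^k .$$
For $s=0$ we also have a bijection
$$\Big[\,l(a-1)+c\binom l2\Big]\times\cF^{k-1}\leftrightarrow\Big[\,kb+c\binom k2\Big]\times\cF^k .$$
Both maps and their inverses can be computed in polynomial time.
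\end{thm}

The second bijection, over one letter, solves the problem of Morales and Shi. To find it we list the identities behind \eqref{rec}. With $K=(x_j-x_i)^{-1}$ for an edge $i\to j$, they are
\begin{gather}
x_i\partial_i\frac1{1-x_i}=\frac{t_i}{1-x_i},\label{idOutlet}\\
K+x_iK^2=x_jK^2,\qquad t_j\,x_iK^2=t_i\,x_jK^2+t_it_jK.\label{idEdge}
\end{gather}
Here
$$x_iK^2=x_i\partial_iK=\sum_f f\,x_i^fx_j^{-f-1},\qquad x_jK^2=-x_j\partial_jK=\sum_f(f+1)\,x_i^fx_j^{-f-1}.$$
So $x_iK^2$ counts a value $f$ with a mark in $\{1,\ldots,f\}$, and $x_jK^2$ counts a value $f$ with a mark in $\{0,\ldots,f\}$.

As in \cite{Haupt}, we replace each identity by a weight-preserving bijection. Preserving the weight means preserving \eqref{balance}, so the bijection can be applied to one outlet or one edge of a flow. The vanishing of $\CT x_i\partial_i(\cdot)$ is equation \eqref{balance} itself, and it passes the mark from the incoming to the outgoing side of a vertex.

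\subsection{Lattice paths.}
A path is \emph{nonnegative} if it never goes below height $0$, and a \emph{Dyck path} is a nonnegative bridge. For a path $v$ we put $v^+=v$ and let $v^-$ be its reflection.

Match the steps of a path $w$ as brackets, with $\U$ opening and $\D$ closing. Displaying the unmatched steps gives the unique factorisation
$$w=A_0\,\D A_1\cdots\D A_p\,\U A_{p+1}\cdots\U A_{p+q}$$
with Dyck paths $A_r$. Put $\pi(w):=A_0\,\U A_1\cdots\U A_{p+q}$. This classical map is Pitman's transform \cite{Pitman}; see also \cite{GK}.

\begin{lemma}\label{pitman}
The map $w\mapsto(\pi(w),p)$ is a bijection from all paths to the pairs $(v,p)$, where $v$ is nonnegative and $p$ lies between $0$ and the final height of $v$. The map $\pi$ commutes with taking prefixes. It restricts to a bijection from bridges to nonnegative paths with an even number of steps.
\end{lemma}
\begin{proof}
A nonnegative path ending at height $r$ factors uniquely as $A_0\U A_1\cdots\U A_r$, which gives the first claim. A step $\D$ is unmatched exactly if it reaches a new minimum, which gives the second. Bridges are the paths with $p=q$, which gives the third.
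\end{proof}

The next lemma realises \eqref{idOutlet} and its analogue for bridges. Part a) is a form of the merging bijection in \cite[Section 2.3]{Haupt}.

\begin{lemma}\label{cut}
Let $m\ge1$.
\begin{itemize}
\item[a)] Pairs $(w,p)$, with $w$ a word of length $m$ and $p\in[m]$, are in bijection with pairs of words $(w',\tau)$ of total length $m$ in which $\tau$ is nonempty.
\item[b)] Pairs $(w,p)$, with $w$ a bridge of length $m$ and $p\in[m]$, are in bijection with pairs of words $(w',\tau)$ of total length $m$ in which $w'$ is a bridge and $\tau$ begins with the step $\U$.
\end{itemize}
\end{lemma}
\begin{proof}
For a), cut $w$ in front of its $p$th letter.

For b), write $w=B\,(\U A\D)^\varepsilon\,w'$, where $B,w'$ are bridges, $A$ is a Dyck path, and the middle factor contains the $p$th step $\D$ of $w$. Say that this is the $j$th step $\D$ of the middle factor. Then $(w,p)$ is equivalent to $(B,\varepsilon,A,j,w')$.

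Rotate $A\D$ cyclically until its $j$th step $\D$ comes last, and delete that step. By the cycle lemma \cite{DM}, exactly one rotation of a path ending at height $-1$ is a Dyck path followed by $\D$. So we have a bijection from the pairs $(A,j)$ to the bridges with as many steps as $A$. Applying $\pi$ gives a nonnegative path $v$ with that many steps.

Put $\tau=\U B(\U v)^\varepsilon$. It has as many steps as $B(\U A\D)^\varepsilon$. Every path with an odd number of steps factors uniquely as $B(\U v)^\varepsilon$, at its last visit to height $0$. So the construction is reversible and every admissible $\tau$ occurs.
\end{proof}

\subsection{Edges.}
We now realise \eqref{idEdge}. For an edge $e=(i\to j)$ define
\begin{align*}
\mathrm{Start}_e&:=\{F\in\cF^{k-1}: i,j\text{ vacant}\},\\
\mathrm{Leave}_e&:=\{(F,p):F\in\cF^{k-1},\ i\text{ vacant},\ 1\le p\le f(e)\},\\
\mathrm{Arrive}_e&:=\{(F,p):F\in\cF^{k-1},\ j\text{ vacant},\ 0\le p\le f(e)\},\\
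\mathrm{Stop}_e&:=\{F\in\cF^{k}: i,j\text{ occupied}\}.
\end{align*}

\begin{lemma}\label{edge}
We have a bijection $\mathrm{Start}_e\sqcup\mathrm{Leave}_e\leftrightarrow\mathrm{Arrive}_e\sqcup\mathrm{Stop}_e$.
\end{lemma}
\begin{proof}
Send $F\in\mathrm{Start}_e$ to $(F,0)$. Send $(F,p)\in\mathrm{Leave}_e$ to itself if $j$ is vacant. These two rules reach each element of $\mathrm{Arrive}_e$ with $i$ vacant exactly once.

Now let $(F,p)\in\mathrm{Leave}_e$ with $j$ occupied, and put $m=\min(p,|\tau_j|)\ge1$. Form $F'$ by removing the first $m$ letters of $\tau_j$, making them the token of $i$, and lowering $f(e)$ by $m$. At $i$ both sides of \eqref{balance} are unchanged, and at $j$ both drop by $m$. So $F'$ is a flow. The image is
$$\begin{cases}(F',p-m)\in\mathrm{Arrive}_e,&\text{if }p\ge|\tau_j|,\\ F'\in\mathrm{Stop}_e,&\text{if }p<|\tau_j|.\end{cases}$$

For the inverse take $(F',p')\in\mathrm{Arrive}_e$ with $i$ occupied, or $F'\in\mathrm{Stop}_e$. Let $m$ be the length of the token of $i$. Move this token to the front of the token of $j$ and raise $f(e)$ by $m$. Put $p=p'+m$ in the first case and $p=m$ in the second. This is the unique preimage.
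\end{proof}

\subsection{Putting the pieces together.}

\begin{proof}[Proof of Theorem \ref{crux}]
A \emph{start} is a flow in $\cF^{k-1}$ together with
\begin{itemize}
\item a vacant vertex and an element of $[a-1]$, or
\item an edge with both ends vacant.
\end{itemize}
A \emph{stop} is a flow in $\cF^k$ together with
\begin{itemize}
\item an edge with both ends occupied, or
\item an occupied vertex and one of its $b$ word outlets, or
\item an occupied vertex whose token begins with $\U$, and one of its $s$ bridge outlets.
\end{itemize}
A \emph{position} is a triple $(F,i,u)$, where $F\in\cF^{k-1}$, the vertex $i$ is vacant, and $u\in[N]$, with $N$ the common value of the two sides of \eqref{balance} at $i$. We read $u$ in two ways.

First list the elements of $[a-1]$, followed by the pairs $(e,p)$ with $e\in\In(i)$ and $0\le p\le f(e)$. This list has $N$ entries. It identifies the set of positions with the disjoint union of the starts of the first kind and all the sets $\mathrm{Arrive}_e$.

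Next list the pairs $(e,p)$ with $e\in\Out(i)$ and $1\le p\le f(e)$, followed by the letters in the outlets at $i$. As $i$ is vacant, this list also has $N$ entries. If the $u$th entry is the $p$th letter of an outlet $w$, apply Lemma \ref{cut}, replace $w$ by $w'$ and make $\tau$ the token of $i$. This identifies the set of positions with the disjoint union of all the sets $\mathrm{Leave}_e$ and the stops of the last two kinds.

Together with Lemma \ref{edge} we obtain a bijection
$$\sigma:\ \{\text{starts}\}\sqcup\{\text{positions}\}\ \to\ \{\text{positions}\}\sqcup\{\text{stops}\},$$
where positions are read in the second way on the left and in the first way on the right. Whenever $\sigma$ sends a position to a position, the vertex increases. Hence iterating $\sigma$ from a start leads to a stop through at most $n$ positions, and iterating $\sigma^{-1}$ from a stop leads to a start. This is a bijection between starts and stops, computable in polynomial time in both directions.

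Each flow in $\cF^{k-1}$ has $l$ vacant vertices and so belongs to $l(a-1)+c\binom l2$ starts. Each flow in $\cF^k$ belongs to $kb+c\binom k2$ stops of the first two kinds. Numbering them gives the claim for $s=0$.

In general, multiply both sides by $[2]$. For a stop of the third kind, let the new coordinate decide whether the first step of the chosen token stays $\U$ or becomes $\D$. These pairs then correspond to $[ks]\times\cF^k$, which gives the first claim.
\end{proof}

\begin{example}
Take one letter, $n=3$, $a=2$, $b=c=1$ and $k=2$, with the edges in the order $12,13,23$. Let $F$ have edge values $(1,0,3)$, outlets $(0,0,4)$ and tokens $(0,0,2)$. It belongs to three starts.

The start at vertex $2$ leaves along $23$ with $p=1<|\tau_3|$. It stops on this edge, with edge values $(1,0,2)$, outlets $(0,0,4)$ and tokens $(0,1,1)$.

The start on the edge $12$ reaches vertex $2$ with $u=2$ and leaves along $23$ with $p=2$. The whole token moves to vertex $2$, and the mark reaches vertex $3$ with $u=3$. We cut the outlet there and stop with edge values $(1,0,1)$, outlets $(0,0,2)$ and tokens $(0,2,2)$.

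The start at vertex $1$ runs along $12$ and $23$. It stops with edge values $(1,0,1)$, outlets $(0,0,3)$ and tokens $(0,2,1)$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{secMain}

\subsection{The induction.}
We identify $[p]\times[q]$ with $[pq]$ lexicographically.

\begin{lemma}\label{induction}
Let $\beta=b+s/2$. We have a bijection $[P]\times\cF^0_n(a,b,s)\leftrightarrow[Q]$ with $Q/P=|\Omega|^T m_n(a,\beta)$, computable in polynomial time in both directions.
\end{lemma}
\begin{proof}
We use induction on $n$, and for fixed $n$ on $a$. For $n=0$ there is one flow and we take $P=Q=1$.

Let $a=1$. By \eqref{balance}, the outlets of vertex $1$ are empty and its edges have value $0$. Deleting this vertex gives
$$\cF^0_n(1,b,s)\leftrightarrow\cF^0_{n-1}(1+c,b,s),$$
and $T$ is the same on both sides. The products agree too, since $m_n(1,\beta)$ and $m_{n-1}(1+c,\beta)$ both equal
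$$\frac{\prod_{j=n}^{2n-2}\Gamma(\beta+j\gamma)}{\prod_{j=0}^{n-2}\Gamma(\beta+j\gamma)}\cdot\frac{\Gamma(1+\gamma)^{n-1}}{\prod_{j=1}^{n-1}\Gamma(1+j\gamma)\prod_{j=2}^{n}\Gamma(1+j\gamma)}.$$

Let $a\ge2$. In a flow of $\cF^n$, remove the first letter of each token and regard the rest as a new word outlet. This gives $\cF^n_n(a,b,s)\leftrightarrow\Omega^n\times\cF^0_n(a-1,b+1,s)$. Applying Theorem \ref{crux} for $k=1,\ldots,n$ therefore gives
\begin{align*}
&\Big[n!\prod_{j=0}^{n-1}(2a-2+jc)\Big]\times\cF^0_n(a,b,s)\\
&\qquad\leftrightarrow\Big[n!\prod_{j=0}^{n-1}(2\beta+jc)\Big]\times\Omega^n\times\cF^0_n(a-1,b+1,s).
\end{align*}
Here $T$ drops by $n$, and
$$\frac{m_n(a,\beta)}{m_n(a-1,\beta+1)}=\prod_{j=0}^{n-1}\frac{2\beta+jc}{2a-2+jc}.$$
Multiply by the set $[P']$ of the induction hypothesis and compose the two bijections.

Altogether Theorem \ref{crux} is applied $T$ times, and all parameters stay polynomially bounded. The integers $P$ and $Q$ have polynomially many digits. This proves the time bound.
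\end{proof}

Over one letter, this is Theorem \ref{main} for $\cM_n(a,b,c)$.

\subsection{Types C and D.}
For each edge $e=(i\to j)$ we expand
$$\frac1{(x_j-x_i)(1-x_i-x_j)}=\sum_{g,h\ge0}x_i^{g+h}\,x_j^{-g-1}(1-x_j)^{-h-1}.$$
The series $(1-2x)^{-1}$ counts sequences of signs. The coefficient of $x^d$ in $(1-x)^{-u-1}$ counts paths with $u$ steps $\U$ and $d$ steps $\D$. So $Z_n(a,b,c)$ is the size of the following set, a version of the dynamic flows of \cite{MM}.

\begin{dfn}\label{defZ}
An element of $\cZ_n(a,b,c)$ consists of integers $g(e),h(e)\ge0$ for $e\in E$ and, at each vertex $i$, a list of $b$ finite sequences of signs and a path $W_i$. Let $r_i$ be the number of signs at $i$ plus $\sum_{e\in\Out(i)}(g(e)+h(e))$. We require that $W_i$ has
$$a-1+\sum_{e\in\In(i)}(h(e)+1)\ \text{ steps }\U\quad\text{and}\quad a-1-r_i+\sum_{e\in\In(i)}(g(e)+1)\ \text{ steps }\D.$$
\end{dfn}

\begin{thm}\label{substitution}
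With $\Omega=\{\U,\D\}^2$ we have a bijection $\cZ_n(a,b,c)\leftrightarrow\cF^0_n(a,0,b+1)$, computable in polynomial time in both directions.
\end{thm}

The analytic proofs \cite{Z2,CKM2} reduce $Z_n$ to the Morris identity by a change of variables, in effect $y=x(1-x)$. We turn this step into a bijection as well. Call $\U A$ a \emph{block} if $A$ is a Dyck path, and let its \emph{size} be its number of steps $\U$. As a series in $y$, the variable $x$ counts blocks by size. We use two standard decompositions.
\begin{itemize}
\item[(B1)] A path ending at height $r\ge0$ is, in a unique way, a bridge followed by $r$ blocks. The cuts are at the last visits to the heights $0,\ldots,r-1$.
\item[(B2)] Sequences of signed blocks of total size $m$ correspond to bridges of length $m$. A block $\U A$ with sign $\varepsilon$ contributes the factor $(\U A\D)^\varepsilon$.
\end{itemize}

For the edges we need one more tool. Call a path $w$ an \emph{$f$-code} if $\pi(w)$ has exactly $f$ steps $\U$ and is either empty or ends with $\U$.

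\begin{lemma}\label{code}
Let $f\ge0$.
\begin{itemize}
\item[a)] A path with at least $f$ steps $\U$ has exactly one prefix that is an $f$-code.
\item[b)] The $f$-codes are in bijection with the triples $(g,h,S)$, where $g,h\ge0$ and $S$ is a sequence of $g+h$ blocks of total size $f$. The code of $(g,h,S)$ has $f-h$ steps $\U$ and $f-g$ steps $\D$.
\end{itemize}
\end{lemma}
\begin{proof}
For $f=0$ the only code is the empty path, and both claims hold. Let $f\ge1$.

For a), note that $\pi$ only changes steps $\D$ into $\U$ and commutes with taking prefixes. So the prefix in question ends at the $f$th step $\U$ of the image under $\pi$.

For b), concatenate the blocks of $S$ and move the first step to the end. For $r\ge1$, this is a bijection from sequences of $r$ blocks of total size $f$ to nonnegative paths $v$ that have $f$ steps $\U$ and end with $\U$ at height $r$. Take $r=g+h$, and let the code be the path corresponding to $(v,h)$ in Lemma \ref{pitman}. It has $f-g-h$ matched pairs, $h$ unmatched steps $\D$ and $g$ unmatched steps $\U$.
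\end{proof}

\begin{example}
The $2$-codes are $\U\U$, $\D\U$, $\D\D$, $\U\D\U$ and $\U\D\D$. Their pairs $(g,h)$ are $(2,0)$, $(1,1)$, $(0,2)$, $(1,0)$ and $(0,1)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{substitution}]
We visit the vertices in increasing order, and give each edge $e$ a value $f(e)$ and an $f(e)$-code $w_e$. When we reach $i$, the edges in $\In(i)$ have been treated. Let $X_i$ be the concatenation of their codes, in the order of $E$, followed by $W_i$. By Lemma \ref{code} b), the path $X_i$ has
$$N_i:=a-1+\sum_{e\in\In(i)}(f(e)+1)$$
steps $\U$ and $N_i-r_i$ steps $\D$. By (B1) it is a bridge followed by $r_i$ blocks. This bridge is the first outlet at $i$.

We deal out the blocks in order. Each of the $b$ sequences of signs receives one block per sign, and (B2) turns it into a further outlet. Then each $e\in\Out(i)$ receives a sequence $S_e$ of $g(e)+h(e)$ blocks. Let $f(e)$ be its total size and $w_e$ the code of $(g(e),h(e),S_e)$. Counting the steps $\U$ of $X_i$ gives \eqref{balance} with an empty token. After the last vertex we forget the codes and are left with an element of $\cF^0_n(a,0,b+1)$.

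Conversely, take any such flow and visit the vertices in decreasing order. When we reach $i$, each $e\in\Out(i)$ has received an $f(e)$-code, which determines $(g(e),h(e),S_e)$. By (B2), the last $b$ outlets determine the signs and their blocks. Let $X_i$ be the first outlet followed by all these blocks. It ends at height $r_i$, and by \eqref{balance} it has $N_i$ steps $\U$.

For each $e\in\In(i)$ in turn, remove from $X_i$ the prefix $w_e$ that is an $f(e)$-code. Lemma \ref{code} a) applies each time, because $N_i\ge\sum_{e\in\In(i)} f(e)$ and $w_e$ has at most $f(e)$ steps $\U$. Let $W_i$ be what remains. By Lemma \ref{code} b) it has the numbers of steps required in Definition \ref{defZ}. The two procedures undo each other at every vertex, and both take polynomial time.
\end{proof}

Lemma \ref{induction} with $\beta=(b+1)/2$ now gives Theorem \ref{main} for $\cZ_n(a,b,c)$. In type C we get more: the reduction to type A needs no auxiliary factor.

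\begin{cor}\label{typeC}
For $b\ge1$ we have a bijection $\cZ_n(a,2b-1,c)\leftrightarrow[4]^T\times\cM_n(a,b,c)$.
\end{cor}
\begin{proof}
A word over $\{\U,\D\}^2$ is either a bridge $B$ or, uniquely, of the form $B(\U v)^\varepsilon$, where $v$ is nonnegative with an odd number of steps. In the first case let $B'$ be empty. In the second let $B'$ be the bridge with $\pi(B')=v\,\U^\varepsilon$. By Lemma \ref{pitman}, this is a length-preserving bijection from words to pairs of bridges $(B,B')$. Hence $\cF^0_n(a,0,2b)\leftrightarrow\cF^0_n(a,b,0)$. A flow on the right consists of an element of $\cM_n(a,b,c)$ and $T$ arbitrary letters.
\end{proof}

\subsection{The Tesler polytope.}

\begin{dfn}\label{defL}
An element of $\cL^k$ is a flow in $\cF^k_n(a,1,0)$ over one letter, all of whose tokens have length at most $1$, together with a labelling of its $T-k$ outlet letters by $[T-k]$ that increases along each outlet. Put $\cL_n(a,c):=\cL^0$.
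\end{dfn}

Expanding $(x_1+\cdots+x_n)^T$ assigns a vertex to each label, so $|\cL^0|=L_n(a,c)$.

Let $a\ge2$ and repeat the proof of Theorem \ref{crux} with $\cL^{k-1}$ in place of $\cF^{k-1}$. In Lemma \ref{edge} the case $p<|\tau_j|$ cannot occur. That bijection therefore restricts to $\mathrm{Start}_e\sqcup\mathrm{Leave}_e\leftrightarrow\mathrm{Arrive}_e$, and it does not touch the labels.

When the mark reaches a letter in the outlet at $i$, we make this single letter the token of $i$. We record its label $\lambda\in[T-k+1]$ and lower all larger labels by $1$. Every triple consisting of an element of $\cL^k$, an occupied vertex and a value $\lambda$ arises exactly once. Thus
$$\Big[\,l(a-1)+c\binom l2\Big]\times\cL^{k-1}\leftrightarrow[k]\times[T-k+1]\times\cL^k .$$
Deleting the tokens identifies $\cL^n$ with $\cL_n(a-1,c)$. Chaining over $k=1,\ldots,n$ gives
$$\Big[n!\prod_{j=0}^{n-1}(a-1+j\gamma)\Big]\times\cL_n(a,c)\leftrightarrow\Big[\frac{n!\,T!}{(T-n)!}\Big]\times\cL_n(a-1,c).$$
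Deleting vertex $1$ gives $\cL_n(1,c)\leftrightarrow\cL_{n-1}(1+c,c)$, as before.

The product for $L_n(a,c)$ in Theorem \ref{relatives} satisfies the same two relations. For the first use $\Gamma(z+1)=z\Gamma(z)$. For the second use the computation in Lemma \ref{induction} without the factors containing $\beta$. The induction of that lemma now completes the proof of Theorem \ref{main}.\qed

\subsection{Removing the factor.}
Let $b\ge1$. Add to $E$ a source $0$ with $a$ edges to each $i\in[n]$, and a sink $n+1$ with $b$ edges from each $i\in[n]$. Let $\Pi$ be the polytope of nonnegative real flows of value $1$ from the source to the sink. Its dimension is $d=T+nb-1$. For $a=b=c=1$, the polytope $CRY_{n+1}$ is a pyramid over $\Pi$. Let $\Delta=\{z\in\mathbb R_{\ge0}^{d+1}:\sum z_r=1\}$.

\begin{cor}\label{geometric}
Let $d\ge1$. Outside finitely many hyperplanes there is a piecewise linear bijection $\Pi\to\Delta$ that divides all normalised volumes by $m_n(a,b)$. It and its inverse can be evaluated with polynomially many arithmetic operations and comparisons.
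\end{cor}
\begin{proof}
We first recall the Postnikov--Stanley triangulation (see \cite{MM}). Take a generic point of $\Pi$. We split the real flow on each edge into a list of packets, starting with one packet on each edge from the source. For $i=1,\ldots,n$, lay the packets entering $i$ end to end on an interval. Divide the same interval into segments, one for each outgoing edge, according to the real flows. The common refinement gives the outgoing packets.

Record for each outgoing edge its number of packets minus $1$. These numbers count the boundaries between incoming packets, so they form an element $F\in\cM_n(a,b,c)$. The $T+nb$ packets at the sink form a point $z\in\Delta$. Given any $F$ and any $z$ with positive entries, merging packets for $i=n,\ldots,1$ reverses the process. For fixed $F$ both maps are linear with integer coefficients, so they preserve normalised volume.

Now write $Pz_1/(z_1+z_2)=p-1+\theta$ with $p\in[P]$ and $0<\theta<1$. Let $q\in[Q]$ correspond to $(p,F)$ under Theorem \ref{main}. Replace $z_1$ by
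$$z_1'=\frac{q-1+\theta}{Q}(z_1+z_2)=\frac{Pz_1+(q-p)(z_1+z_2)}{Q},$$
keeping $z_1+z_2$ and all other coordinates fixed. A generic point of $\Delta$ determines $q$ and $\theta$, so it is reached exactly once. On each piece the map is linear with determinant $P/Q$.
\end{proof}

\section{Conclusion}\label{secConc}
Theorem \ref{crux} settles the problem of Morales and Shi for all parameters. With Theorem \ref{substitution} it yields combinatorial proofs of the Morris identity and of the volume formulas in types C and D, and its labelled version does the same for the Tesler polytope.

Like the bijection in \cite{Haupt}, that of Theorem \ref{main} carries an auxiliary factor. Corollary \ref{geometric} removes it for the polytope, but we have not removed it for the finite sets. A polynomial-time bijection from $\cM_n(1,1,1)$ to tuples of Dyck paths is still missing. By Corollary \ref{typeC}, it would give one in type C as well.

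\appendix
\section{Two facets of the Chan--Robbins--Yuen polytope}\label{app}

View $CRY_N$ as the polytope of flows of value $1$ on the complete graph with vertices $0,\ldots,N$. For $N\ge4$, let $A_N$ and $B_N$ be the normalised volumes of the facets on which the edge $N-2\to N-1$, respectively $N-3\to N-2$, carries no flow. For $N=4,\ldots,7$ they are $1,3,28,840$ and $1,4,42,1340$. With $\rho_N=B_N/A_N$, Chan, Robbins and Yuen \cite{CRY} conjectured that
$$(N-1)(\rho_{N+1}-\rho_N)=(N+2)(\rho_{N+2}-\rho_{N+1}).$$
We are not aware of an earlier proof. By the following theorem, both sides equal $20/(N(N+1))$.

\begin{thm}
For $N\ge4$ we have $\rho_N=\dfrac{11}{6}-\dfrac{10}{N(N-1)}$.
\end{thm}
\begin{proof}
Each facet is the flow polytope of the complete graph minus one edge. We use the theorem of Postnikov--Stanley and Baldoni--Vergne \cite[Theorem 1.1]{MS}. For an acyclic graph with a unique source and a unique sink, it says that the normalised volume counts the nonnegative integer flows in which the source sends nothing and each inner vertex $i$ sends $\operatorname{indeg}(i)-1$ more than it receives.

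Put $m=N-4$. The edges leaving $1,\ldots,m$ form a flow in $\cF^0=\cF^0_m(1,4,0)$, over one letter and with $c=1$. Its outlets are the edges to the last four vertices. Let $\mu_r$ be the total length of the $r$th outlets, so that $\mu_1+\cdots+\mu_4=T=\binom m2$. Counting the ways to complete the flow gives
$$A_N=\sum_{\cF^0}\binom{\mu_1+m+2}2,\qquad B_N=\sum_{\cF^0}(\mu_1+m+1)(\mu_2+m+1).$$

Write $\langle\cdot\rangle$ for the average over $\cF^0$. By symmetry $\langle\mu_1\rangle=T/4$. Theorem \ref{crux} for $k=1,2$ gives
$$\eta:=\frac{|\cF^2|}{|\cF^0|}=\frac T4\cdot\frac{(m-1)(m-2)}{18},$$
and for $m<2$ both sides are $0$.

We claim that $\langle\mu_1\mu_2\rangle=\langle\binom{\mu_1}2\rangle+\eta$. Both $\mu_1\mu_2$ and $\binom{\mu_1}2$ count pairs of letters, and we cut in front of both letters. For pairs at different vertices, this produces each element of $\cF^2$ twice in the first count and once in the second. For pairs at the same vertex, both counts produce each flow with an ordered pair of extra nonempty words at one vertex exactly once. This proves the claim.

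We also have $\binom T2=4\langle\binom{\mu_1}2\rangle+6\langle\mu_1\mu_2\rangle$. Solving the two equations gives
$$\Big\langle\binom{\mu_1}2\Big\rangle=\frac{T(m-2)(m+2)}{60},\qquad\langle\mu_1\mu_2\rangle=\frac{T(m-2)(11m+7)}{360}.$$
Therefore
\begin{align*}
\frac{A_N}{|\cF^0|}&=\Big\langle\binom{\mu_1}2\Big\rangle+\frac{(m+2)T}4+\binom{m+2}2=\frac{(m+2)(m+3)(m+4)(m+5)}{120},\\
\frac{B_N}{|\cF^0|}&=\langle\mu_1\mu_2\rangle+\frac{(m+1)T}2+(m+1)^2=\frac{(m+2)(m+5)\big(11(m+3)(m+4)-60\big)}{720}.
\end{align*}
Dividing the second line by the first gives the theorem.
\end{proof}

\end{document}
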